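# ON THE CANTOR PART IN FORMULAE DECOUPLING THE TOTAL VARIATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the behaviour of $(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_{L^1}$ as $\alpha\to1^-$ for every function $u$ of bounded variation. The Cantor part of $Du$ contributes its mass multiplied by its entropy codimension, and the limit exists precisely when this codimension does. In particular, the identities proved by Ponce and Spector in $SBV$ do not extend to $BV$, which answers a question of theirs. We also characterize the functions for which their formula holds with arbitrary radial kernels. This class is strictly larger than $SBV$.

## 1. Introduction and main results

Let $\Omega$ be either $\mathbb R^N$ or a bounded open subset of $\mathbb R^N$ with Lipschitz boundary. The derivative of a function $u\in BV(\Omega)$ splits as
$$Du=\nabla u\,\mathcal L^N+D^su,\qquad D^su=D^ju+D^cu,$$
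where $D^ju$ is the jump part and $D^cu$ is the Cantor part. The space $SBV(\Omega)$ is defined by the condition $D^cu=0$. We extend all these measures by zero outside $\Omega$.

A family $(\rho_\epsilon)_{\epsilon>0}\subset L^1_{\rm loc}(\mathbb R^N)$ of non-negative radial functions is called *admissible* if, for every $\delta>0$,
$$\lim_{\epsilon\to0}\int_{|h|<\delta}\rho_\epsilon(h)\,dh=1,\qquad \lim_{\epsilon\to0}\int_{|h|>\delta}\frac{\rho_\epsilon(h)}{|h|}\,dh=0.\tag{1.1}$$
We study the operators
$$L_\epsilon u(x)=\int_\Omega\frac{u(x)-u(y)}{|x-y|}\,\rho_\epsilon(x-y)\,dy,\qquad x\in\Omega .$$
Denote by $K_{1,N}$ the mean of $|\xi_1|$ over $\xi\in\mathbb S^{N-1}$. By the work of Bourgain, Brezis and Mironescu [4] and Dávila [5], the integral over $\Omega\times\Omega$ of the modulus of the integrand tends to $K_{1,N}|Du|(\Omega)$. Ponce and Spector [15] discovered that moving the modulus outside the inner integral removes the absolutely continuous part: for $u\in SBV(\Omega)$,
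$$\lim_{\epsilon\to0}\int_\Omega|L_\epsilon u|=K_{1,N}|D^su|(\Omega).\tag{1.2}$$
For the fractional Laplacian, with symbol $(2\pi|\xi|)^\alpha$, and $u\in SBV(\mathbb R^N)$, they obtained
$$\lim_{\alpha\to1^-}(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_{L^1(\mathbb R^N)}=\frac2\pi|D^su|(\mathbb R^N).\tag{1.3}$$
They asked whether these identities hold throughout $BV$ [15, Open Problem 1.3]. For general $u$, their arguments give an upper bound in terms of $|D^su|$ and a lower bound in terms of $|D^ju|$. They also found a positive lower bound for the Cantor function with some particular kernels. We know of no later result on this question.

The Cantor part is the delicate term for other non-local functionals as well. The BMO-type seminorms of [8] converge in $SBV$ but need not converge in $BV$ [6], and a variant of them is represented through local Poincaré constants in [2]. For the weak-type functionals studied by Picenni [12] and Lahti [11], there is a sharp lower bound, and again the limit may fail to exist.

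In the case of (1.3), the contribution of the Cantor part can be computed exactly. The *entropy dimension* of a finite positive measure $\mu\neq0$ on $\mathbb R^N$ is
$$\dim_e\mu=\lim_{r\to0}\frac1{\mu(\mathbb R^N)\log(1/r)}\int\log\frac{\mu(B_1(x))}{\mu(B_r(x))}\,d\mu(x),$$
when the limit exists. The integral is always finite, and for compactly supported measures this is the usual notion; see [7].

**Theorem 1.1.** *Let $u\in BV(\mathbb R^N)$ with $D^cu\ne0$. Then $(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_{L^1(\mathbb R^N)}$ has a limit as $\alpha\to1^-$ if and only if $d=\dim_e|D^cu|$ exists. In that case $N-1\le d\le N$ and*
$$\lim_{\alpha\to1^-}(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_{L^1(\mathbb R^N)}=\frac2\pi\Big(|D^ju|(\mathbb R^N)+(N-d)\,|D^cu|(\mathbb R^N)\Big).$$

Thus (1.3) holds exactly when $D^cu=0$ or $\dim_e|D^cu|=N-1$. Every $d\in[N-1,N]$ occurs, and so does the absence of a limit. For example, let $u$ be the Cantor function on $[0,1]$, reflected about $1$ and extended by zero outside $[0,2]$. The limit is then $\frac4\pi\big(1-\frac{\log2}{\log3}\big)$, whereas (1.3) would give $\frac4\pi$.

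Theorem 1.1 comes from a local formula that needs no assumption on $u$. We call an admissible family *slowly varying* if
$$\lim_{\epsilon\to0}\int_{|h|<1}|t^N\rho_\epsilon(th)-\rho_\epsilon(h)|\,dh=0\quad\text{for every }t>0 .$$
Examples are the suitable multiples of $|h|^{\epsilon-N}$ and of $|h|^{-N}\chi_{\{\epsilon<|h|<1\}}$.

**Theorem 1.2.** *Let $(\rho_\epsilon)$ be slowly varying. Given $u\in BV(\Omega)$, set*
$$d_\epsilon(x)=\int_{|h|<1}\log_2\frac{|Du|(B_{2|h|}(x))}{|Du|(B_{|h|}(x))}\,\rho_\epsilon(h)\,dh .$$
*Then, for every bounded continuous $\varphi:\mathbb R^N\to\mathbb R$,*
$$\lim_{\epsilon\to0}\left(\int_\Omega|L_\epsilon u|\,\varphi-K_{1,N}\int_\Omega(N-d_\epsilon)\,\varphi\,d|Du|\right)=0 .$$

**Corollary 1.3.** *Let $u\in BV(\mathbb R^N)$, and assume that $d(x)=\lim_{r\to0}\log|Du|(B_r(x))/\log r$ exists for $|Du|$-almost every $x$. Then, for every bounded continuous $\varphi$,*
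$$\lim_{\alpha\to1^-}(1-\alpha)\int_{\mathbb R^N}|(-\Delta)^{\alpha/2}u|\,\varphi=\frac2\pi\int_{\mathbb R^N}(N-d(x))\,\varphi(x)\,d|Du|(x).$$

The coefficients $0$ and $2/\pi$ of the absolutely continuous and jump parts in (1.3) correspond to $d(x)=N$ and $d(x)=N-1$.

For arbitrary kernels we do not give a formula valid in all of $BV$. We determine instead the exact range of validity of (1.2).

**Theorem 1.4.** *For $u\in BV(\Omega)$, the following are equivalent:*

1. *identity (1.2) holds for every admissible family;*
2. *identity (1.2) holds for the family $\rho_\epsilon=\chi_{B_\epsilon}/|B_\epsilon|$;*
3. *$|Du|(B_{2r}(x))/|Du|(B_r(x))\to2^{N-1}$ in $|D^cu|$-measure as $r\to0$.*

Condition (3) is void in $SBV$, so Theorem 1.4 contains [15, Theorem 1.1]. The condition is also satisfied by some functions with a non-trivial Cantor part.

Entropy enters through the function $F\log F$, with $F$ holomorphic. This is the classical device behind the $L\log L$ theorems of Zygmund and M. Riesz for conjugate functions [16, Chapter VII], where the constant $2/\pi$ is due to Pichorides [13]. Computing a dimension by averaging entropy increments over scales is familiar from fractal geometry; see [9]. Two further ingredients are needed. One is a lemma which excludes cancellation between different blocks of scales, whatever their weights. The other is a comparison between the dimension of $|Du|$ and that of its one-dimensional sections.

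Section 2 collects preliminary estimates, and Section 3 contains the lemma on scales. We prove Theorem 1.2 for $N=1$ in Section 4, and complete the proofs of Theorems 1.1 and 1.2 and Corollary 1.3 in Section 5. Theorem 1.4 is proved in Section 6. The examples are in Section 7.

## 2. Preliminary estimates

We write $\|\lambda\|$ for the total variation of a measure and $\|\cdot\|_1$ for the norm of $L^1(\mathbb R^N)$. Constants $C$ depend only on $N$. Balls are open, and the cubes of a partition are half-open. Standard facts on measures and $BV$ functions are taken from [1].

By (1.1), replacing $\rho_\epsilon$ with $\rho_\epsilon\chi_{B_1}/\int_{B_1}\rho_\epsilon$ changes $L_\epsilon u$ by $o(1)$ in $L^1(\Omega)$. It multiplies $d_\epsilon$ by $1+o(1)$ and preserves slow variation. We may therefore assume that $\rho_\epsilon$ is a probability density on $B_1$. Let $p_\epsilon$ be the density of $|h|$ under $\rho_\epsilon(h)\,dh$. Then $\int_\delta^1p_\epsilon\to0$ for every $\delta>0$, and slow variation means that
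$$\int_0^\infty|t\,p_\epsilon(tr)-p_\epsilon(r)|\,dr\to0\quad\text{for every }t>0.\tag{2.1}$$

For a finite $\mathbb R^N$-valued measure $\lambda$, define
$$k_r(z)=\frac{\chi_{B_r}(z)}{r\,\mathcal H^{N-1}(\mathbb S^{N-1})}\frac z{|z|^N},\qquad T_\epsilon\lambda=\int_0^1(k_r*\lambda)\,p_\epsilon(r)\,dr,$$
where $k*\lambda(x)=\int k(x-y)\cdot d\lambda(y)$. We have $k_r=r^{-N}k_1(\cdot/r)$, $\|k_r\|_1=1$, and $\|k_r\cdot e\|_1=K_{1,N}$ for every unit vector $e$.

For $v\in BV(\mathbb R^N)$, the function $v(\cdot+b)-v$ is the average over $t\in[0,1]$ of the translates of $b\cdot Dv$ by $-tb$. Polar coordinates then give $L_\epsilon v=T_\epsilon(Dv)$ when $\Omega=\mathbb R^N$. Moreover, for $\psi\geq0$ bounded and upper semicontinuous,
$$\int\psi(x)\,|v(x+a+b)-v(x+a)|\,dx\le\int\sup_{\overline B_R(z)}\psi\;d|b\cdot Dv|(z)\quad\text{if }|a|,|a+b|\le R.\tag{2.2}$$

**Lemma 2.1.** *Let $\lambda$ be a finite $\mathbb R^N$-valued measure and let $u\in BV(\Omega)$.*

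(i) *$\|T_\epsilon\lambda\|_1\le K_{1,N}\|\lambda\|$, and $\|\varphi\,T_\epsilon\lambda-T_\epsilon(\varphi\lambda)\|_1\to0$ for every bounded continuous $\varphi$.*

(ii) *If $\lambda\ll\mathcal L^N$, then $\|T_\epsilon\lambda\|_1\to0$.*

(iii) *$\|\chi_\Omega L_\epsilon u-T_\epsilon(Du)\|_1\to0$.*

*Proof.* The first bound follows from Fubini's theorem. The commutator has norm at most $\iint\sup_{B_r(x)}|\varphi-\varphi(x)|\,p_\epsilon(r)\,dr\,d|\lambda|(x)$, which tends to zero. Assertion (ii) follows from $\int k_r=0$ and the continuity of translations in $L^1$.

For (iii), we may assume that $\Omega$ is bounded. Take an extension $\bar u\in BV(\mathbb R^N)$ with $|D\bar u|(\partial\Omega)=0$ [1, Proposition 3.21], and $\zeta\in C_c(\Omega)$ with $0\le\zeta\le1$. Only increments $|h|\ge\operatorname{dist}(\operatorname{supp}\zeta,\partial\Omega)$ contribute to $\zeta L_\epsilon u-\zeta T_\epsilon(D\bar u)$. Hence, by (i), $\|\zeta L_\epsilon u-T_\epsilon(\zeta Du)\|_1\to0$. By (2.2) with $\psi=(1-\zeta)\chi_{\overline\Omega}$,
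$$\limsup_{\epsilon\to0}\int_\Omega(1-\zeta)|L_\epsilon u|\le\int_\Omega(1-\zeta)\,d|Du|.\tag{2.3}$$
The right-hand side also bounds $\|T_\epsilon((1-\zeta)Du)\|_1$. We conclude by letting $\zeta$ increase to $1$. ∎

For a finite positive measure $\mu$ and $R\ge2r$, set
$$\vartheta_\mu(x;r,R)=\frac1{\log(R/r)}\log\frac{\mu(B_R(x))}{\mu(B_r(x))},\qquad d_{\mu,\epsilon}(x)=\int_0^1\vartheta_\mu(x;r,2r)\,p_\epsilon(r)\,dr .$$
Thus $d_\epsilon=d_{|Du|,\epsilon}$.

**Lemma 2.2.** *Let $\mu$ and $\tau$ be finite positive measures on $\mathbb R^N$.*

(i) *For $r>0$ and $M\ge1$, $\displaystyle\int\frac{\tau(B_{Mr}(x))}{\mu(B_r(x))}\,d\mu(x)\le CM^N\|\tau\|$.*

(ii) *The functions $\vartheta_\mu(\cdot;r,R)$ and $d_{\mu,\epsilon}$ have norm at most $C\|\mu\|^{1/2}$ in $L^2(\mu)$.*

(iii) *If $\tau\le\mu$, then $d_{\tau,\epsilon}-d_{\mu,\epsilon}\to0$ in $L^1(\tau)$.*

*Proof.* Partition $\mathbb R^N$ into cubes $Q$ of diameter $r/2$. For $x\in Q$, the ball $B_r(x)$ contains $Q$, and $B_{Mr}(x)$ lies in the $Mr$-neighbourhood of $Q$. These neighbourhoods have overlap at most $CM^N$, which proves (i).

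With $M=R/r$, Jensen's inequality and (i) give
$$\int2^{\vartheta_\mu(x;r,R)}\,d\mu\le(CM^N)^{\log2/\log M}\|\mu\|\le C\|\mu\|.$$
Since $\vartheta_\mu\ge0$, this implies (ii).

By the Besicovitch differentiation theorem, $\tau(B_r(x))/\mu(B_r(x))$ has a positive finite limit $\tau$-almost everywhere. Hence $\vartheta_\tau(\cdot;r,2r)-\vartheta_\mu(\cdot;r,2r)\to0$ $\tau$-almost everywhere as $r\to0$. By (ii) the convergence also holds in $L^1(\tau)$, and (iii) follows. ∎

We next discretize a slowly varying family. Let $M$ be a large power of $2$. Set $r_k=M^{-k}$ and, for $k\ge1$,
$$w_k=\int_{r_k}^{r_{k-1}}p_\epsilon,\qquad\bar p_\epsilon(r)=\frac{w_k}{r\log M}\ \text{ on }(r_k,r_{k-1}),\qquad\eta_\epsilon=\int_0^1|p_\epsilon-\bar p_\epsilon| .\tag{2.4}$$

**Lemma 2.3.** *If $(\rho_\epsilon)$ is slowly varying, then $\eta_\epsilon\to0$ for each fixed $M$. Moreover, for every finite positive measure $\mu$,*
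$$\Big\|d_{\mu,\epsilon}-\sum_kw_k\,\vartheta_\mu(\cdot;r_k,r_{k-1})\Big\|_{L^1(\mu)}\le C\Big(\eta_\epsilon+\frac1{\log M}\Big)\|\mu\| .$$

*Proof.* Let $W(s)=e^{-s}p_\epsilon(e^{-s})$. Passing to $\bar p_\epsilon$ amounts to averaging $W$ over consecutive intervals of length $\log M$. Hence
$$\eta_\epsilon\le\frac1{\log M}\int_{|a|<\log M}\|W(\cdot+a)-W\|_{L^1(\mathbb R)}\,da ,$$
which tends to zero by (2.1) and dominated convergence.

By Lemma 2.2(ii), replacing $p_\epsilon$ with $\bar p_\epsilon$ in $d_{\mu,\epsilon}$ costs at most $C\eta_\epsilon\|\mu\|$. Finally,
$$\int_{r_k}^{r_{k-1}}\vartheta_\mu(x;r,2r)\,\frac{dr}r=\frac1{\log2}\Big(\int_{r_{k-1}}^{2r_{k-1}}-\int_{r_k}^{2r_k}\Big)\log\mu(B_r(x))\,\frac{dr}r .$$
This differs from $\vartheta_\mu(x;r_k,r_{k-1})\log M$ by at most $\vartheta_\mu(x;r_k,2r_k)+\vartheta_\mu(x;r_{k-1},2r_{k-1})$. We conclude using Lemma 2.2(ii) again. ∎

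## 3. Separation of scales

The next lemma gives the lower bounds in both Theorem 1.2 and Theorem 1.4. Its error term does not depend on the weights. The two covering arguments in the proof are discrete forms of F. Riesz's rising sun lemma.

**Lemma 3.1.** *Let $(\mathcal D_k)_{k\ge0}$ be partitions of $\mathbb R^N$ into cubes, each refining the previous one. Let $\mu$ be a finite positive measure and let $0<q\le1$. For $k\ge1$, let $G_k$ be a union of cubes of $\mathcal D_k$, and let $g_k$ be a function which is constant on each cube of $\mathcal D_k$ and vanishes outside $G_k$. Assume that, for every $Q\in\mathcal D_{k-1}$,*
$$|G_k\cap Q|\le q|Q|,\qquad\int_Q|g_k|\le\mu(G_k\cap Q)+q\,\mu(Q).\tag{3.1}$$
*If $w_k\ge0$ and $\sum_kw_k\le1$, then*
$$\Big\|\sum_kw_kg_k\Big\|_1\ge\sum_kw_k\|g_k\|_1-10\sqrt q\,\|\mu\| .$$

*Proof.* Since $\|g_k\|_1\le2\|\mu\|$, we may restrict all indices to $\{1,\dots,n\}$. Write $\xi_k=\chi_{G_k}$ and $w[i,j]=\sum_{i\le k\le j}w_k$, and define
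$$U_j=\Big\{x:\ w_j+\sum_{i<k<j}w_k\xi_k(x)\le\sqrt q\,w[i,j]\ \text{ for some }i<j\Big\},$$
$$V_i=\Big\{x:\ \sum_{i<k\le j}w_k\xi_k(x)>\sqrt q\,w[i,j]\ \text{ for some }j>i\Big\}.$$
If $x\in G_j\setminus U_j$, then $x\in V_i$ for every $i<j$. Hence the sets $A_k=G_k\setminus(U_k\cup V_k)$ are pairwise disjoint. Applying the triangle inequality on each of them, we get
$$\Big\|\sum_kw_kg_k\Big\|_1\ge\sum_kw_k\|g_k\|_1-2\sum_kw_k\int_{U_k\cup V_k}|g_k| .\tag{3.2}$$

We first estimate the contribution of the sets $U_j$. Fix $x$ and let $J=\{j:x\in G_j\cap U_j\}$. Take the largest $j_1\in J$ and an index $i_1<j_1$ as in the definition of $U_{j_1}$. Then take the largest $j_2\in J$ with $j_2\le i_1$, and continue in this way. The intervals $(i_l,j_l]$ cover $J$, and no index lies in more than two of the intervals $[i_l,j_l]$. Therefore
$$\sum_{j\in J}w_j\le\sum_l\sum_{i_l<k\le j_l}w_k\xi_k(x)\le\sqrt q\sum_lw[i_l,j_l]\le2\sqrt q .$$
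Since $U_j$ is a union of cubes of $\mathcal D_{j-1}$, (3.1) yields
$$\sum_jw_j\int_{U_j}|g_j|\le\sum_jw_j\,\mu(G_j\cap U_j)+q\|\mu\|\le3\sqrt q\,\|\mu\| .\tag{3.3}$$

We turn to the sets $V_i$. We can write $\chi_{V_i}=\Psi_i(\xi_{i+1},\dots,\xi_n)$, where $\Psi_i$ takes values in $\{0,1\}$ and is non-decreasing in each variable. Let $\beta_1,\dots,\beta_n$ be independent random variables, equal to $1$ with probability $q$ and to $0$ otherwise. Let $P_i$ be the expectation of $\Psi_i(\beta_{i+1},\dots,\beta_n)$.

On each cube of $\mathcal D_{n-1}$, the functions $\xi_k$ with $k<n$ are constant and $\xi_n$ has mean at most $q$. So replacing $\xi_n$ with $\beta_n$ does not decrease the mean of $\Psi_i$. Repeating this for $\xi_{n-1},\dots,\xi_{i+1}$, we find that $|V_i\cap Q|\le P_i|Q|$ for every $Q\in\mathcal D_i$. As $g_i$ is constant on these cubes, $\int_{V_i}|g_i|\le2P_i\|\mu\|$.

Now fix a realization of the $\beta_k$ and let $I=\{i:\Psi_i(\beta_{i+1},\dots,\beta_n)=1\}$. Starting from the smallest element, cover $I$ by disjoint intervals $[i_l,j_l]$ such that $\sum_{i_l<k\le j_l}w_k\beta_k>\sqrt q\,w[i_l,j_l]$. Then $\sum_{i\in I}w_i\le q^{-1/2}\sum_kw_k\beta_k$. Taking expectations gives $\sum_iw_iP_i\le\sqrt q$, so that
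$$\sum_iw_i\int_{V_i}|g_i|\le2\sqrt q\,\|\mu\| .$$
Together with (3.2) and (3.3), this proves the lemma. ∎

## 4. The one-dimensional formula

In this section $N=1$, so that $K_{1,1}=1$ and $k_r(z)=\operatorname{sgn}(z)\chi_{(-r,r)}(z)/2r$.

**Proposition 4.1.** *Let $(\rho_\epsilon)$ be slowly varying. For every finite signed measure $\lambda$ on $\mathbb R$ and every bounded continuous $\varphi$,*
$$\int|T_\epsilon\lambda|\,\varphi=\int(1-d_{|\lambda|,\epsilon})\,\varphi\,d|\lambda|+o(1).$$

The proof uses two lemmas. We equip the circle $\mathbb T$ with its normalized measure and denote the conjugate function of $g$ by $\tilde g$.

**Lemma 4.2.** *If $0\le g\le M$ and $\int_{\mathbb T}g=1$, then*
$$0\le\frac\pi2\int_{\mathbb T}|\tilde g|-\int_{\mathbb T}g\log g\le1+\log(3+2\log M).$$

*Proof.* Let $F\in H^2$ have boundary values $g+i\tilde g$. Then $F(0)=1$ and $\operatorname{Re}F>0$ in the disc. Since $|F\log F|\le C(1+|F|^2)$, the function $F\log F$ belongs to $H^1$, and its mean on $\mathbb T$ is zero. Taking real parts,
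$$\int_{\mathbb T}\tilde g\arg F=\int_{\mathbb T}g\log|F| .$$
Let $A=\int_{\mathbb T}|\tilde g|$. We have pointwise
$$0\le\frac\pi2|\tilde g|-\tilde g\arg F=|\tilde g|\arctan\frac g{|\tilde g|}\le g,$$
and Jensen's inequality gives $0\le\int_{\mathbb T}g\log(|F|/g)\le\log(1+A)$. Hence
$$0\le\frac\pi2A-\int_{\mathbb T}g\log g\le1+\log(1+A).$$
As $\log(1+A)\le A$ and $\int_{\mathbb T}g\log g\le\log M$, we obtain $A\le2+2\log M$, and the conclusion follows. ∎

We use the notation (2.4). Given $a\in[0,1)$, let $\mathcal D_k$ be the partition into the intervals $a+r_k[j,j+1)$, $j\in\mathbb Z$. Let $\mathbb E_k$ denote averaging over the intervals of $\mathcal D_k$. For a finite positive measure $\sigma$, let $\sigma_k=\mathbb E_k\sigma$. On each $Q\in\mathcal D_{k-1}$, define
$$\phi_k(x)=\frac\pi{2|Q|}\,\mathrm{p.v.}\!\int_Q\cot\frac{\pi(x-s)}{|Q|}\,\sigma_k(s)\,ds,\qquad f_k=\mathbb E_k\phi_k .$$
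Thus $\phi_k$ is $\pi/2$ times the conjugate function of $\sigma_k$ on $Q$, regarded as a circle. We compare $f_k$ with the convolution of $\sigma$ and
$$H_k(z)=\int_{r_k}^{r_{k-1}}k_r(z)\,\frac{dr}r=\frac{\operatorname{sgn}z}2\Big(\frac1{\max\{|z|,r_k\}}-\frac1{r_{k-1}}\Big)^+ .$$
For $t\in Q\in\mathcal D_{k-1}$, put $b_k(t)=\log\big(|Q|/\operatorname{dist}(t,\partial Q)\big)\ge\log2$.

**Lemma 4.3.** *For every $k\ge1$ and $Q\in\mathcal D_{k-1}$,*
$$\int_Q|\phi_k-f_k|\le C\sigma(Q),\qquad\|H_k*\sigma-f_k\|_1\le C\int b_k\,d\sigma .$$

*Proof.* By linearity, we may assume that $\sigma$ is the Dirac mass at a point $t\in I\subset Q$, with $I\in\mathcal D_k$. Write $\ell=|Q|$ and $r=|I|$, and let
$$h(x)=\mathrm{p.v.}\!\int_I\frac{ds}{2r(x-s)}.$$
For $|z|<\ell$,
$$\frac\pi\ell\cot\frac{\pi z}\ell=\frac1z+\frac1{z-\ell}+\frac1{z+\ell}+O\Big(\frac1\ell\Big).$$
For $s\in Q$ we have $\int_Q|x-s\pm\ell|^{-1}dx\le2b_k(s)$, and the mean of $b_k$ on $I$ is at most $Cb_k(t)$. Thus $\int_Q|\phi_k-h|\le Cb_k(t)$.

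The function $h$ satisfies
$$\int_{|x-t|<4r}|h|\le C,\qquad\Big|h(x)-\frac1{2(x-t)}\Big|\le\frac{Cr}{|x-t|^2}\quad\text{for }|x-t|\ge2r .$$
Consequently $\int_Q|h-\mathbb E_kh|\le C$ and $\int_Q|h-H_k(\cdot-t)|\le C$. Since also $\int_{\mathbb R\setminus Q}|H_k(\cdot-t)|\le b_k(t)$, we get the second estimate, as well as $\int_Q|\phi_k-f_k|\le Cb_k(t)$.

By rotation invariance on the circle, the last integral does not depend on the position of $t$ in $Q$. Taking the midpoint gives the first estimate. ∎

*Proof of Proposition 4.1.* We first treat a positive measure $\sigma$, with $\varphi=1$. Fix $M$ large. For each $t$ and $k$, the mean of $b_k(t)$ over $a\in[0,1)$ is $1+\log2$. We can therefore choose $a$, depending on $\epsilon$, such that $\sum_kw_k\int b_k\,d\sigma\le2\|\sigma\|$. By Lemma 4.3,
$$\Big\|T_\epsilon\sigma-\frac1{\log M}\sum_kw_kf_k\Big\|_1\le\Big(\eta_\epsilon+\frac C{\log M}\Big)\|\sigma\| .\tag{4.1}$$

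Let $Q\in\mathcal D_{k-1}$ with $\sigma(Q)>0$. We apply Lemma 4.2 on $Q$ to $g=\sigma_k/\sigma_{k-1}\le M$. Together with Lemma 4.3, this gives
$$\Big|\int_Q|f_k|-\int_Q\log\frac{\sigma_k}{\sigma_{k-1}}\,d\sigma\Big|\le C\sigma(Q)\log\log M .\tag{4.2}$$
The interval $I_k(t)\in\mathcal D_k$ containing $t$ lies in $B_{r_k}(t)$, and this ball meets at most three intervals of $\mathcal D_k$. By Jensen's inequality,
$$0\le\int\log\frac{\sigma(B_{r_k}(t))}{\sigma(I_k(t))}\,d\sigma(t)\le\|\sigma\|\log3 .$$
Summing (4.2) over $Q$, we thus obtain
$$\Big|\frac{\|f_k\|_1}{\log M}-\int\big(1-\vartheta_\sigma(t;r_k,r_{k-1})\big)\,d\sigma(t)\Big|\le C\,\frac{\log\log M}{\log M}\,\|\sigma\| .\tag{4.3}$$

It remains to exclude cancellation in the sum in (4.1). Let $\Lambda=(\log M)^{1/2}$, and set
$$G_k=\{\sigma_k>\Lambda\sigma_{k-1}\}\cup\{|f_k|>\Lambda\sigma_{k-1}\},\qquad g_k=\frac{f_k\,\chi_{G_k}}{\log M}.$$
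Then $\|g_k-f_k/\log M\|_1\le\|\sigma\|/\Lambda$. Kolmogorov's weak type inequality [16] states that
$$|\{x\in Q:|\phi_k(x)|>s\}|\le C\sigma(Q)/s\quad\text{for }s>0 .$$
Combining it with Chebyshev's inequality for $\sigma_k$ and for $\phi_k-f_k$, we get $|G_k\cap Q|\le C|Q|/\Lambda$. The ratio $\sigma_k/\sigma_{k-1}$ is at most $M$ on $G_k$ and at most $\Lambda$ elsewhere. So (4.2) gives
$$\int_Q|g_k|\le\sigma(G_k\cap Q)+C\,\frac{\log\log M}{\log M}\,\sigma(Q).$$
Hence Lemma 3.1 applies with $q=C/\Lambda$, and
$$0\le\sum_kw_k\|g_k\|_1-\Big\|\sum_kw_kg_k\Big\|_1\le C(\log M)^{-1/4}\|\sigma\| .$$
From this estimate, (4.1), (4.3) and Lemma 2.3, we deduce that
$$\Big|\|T_\epsilon\sigma\|_1-\int(1-d_{\sigma,\epsilon})\,d\sigma\Big|\le C\big(\eta_\epsilon+(\log M)^{-1/4}\big)\|\sigma\| .$$
Letting $\epsilon\to0$ and then $M\to\infty$ settles this case.

Now let $\lambda$ be signed. Given $\gamma>0$, take a bounded continuous $\psi$ with $\|\lambda-\psi|\lambda|\|\le\gamma$. Then also $\||\lambda|-|\psi||\lambda|\|\le\gamma$. By Lemma 2.1(i),
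$$\|T_\epsilon(\psi|\lambda|)\|_1=\int|\psi|\,\big|T_\epsilon|\lambda|\big|+o(1)=\|T_\epsilon(|\psi||\lambda|)\|_1+o(1).$$
Since $\gamma$ is arbitrary, $\|T_\epsilon\lambda\|_1=\|T_\epsilon|\lambda|\|_1+o(1)$. This proves the proposition for $\varphi=1$. If $0\le\varphi\le1$, we apply this case to $\varphi\lambda$ and use Lemmas 2.1(i) and 2.2(iii). The general case follows by linearity in $\varphi$. ∎

## 5. Proofs of Theorems 1.1 and 1.2 and Corollary 1.3

Let $N\ge2$ and $u\in BV(\mathbb R^N)$. Write $\mu=|Du|$ and $Du=\nu\mu$. Given a unit vector $e$, we use coordinates $x=(y,t)\in e^\perp\times\mathbb R$. For almost every $y$, the section $u_y=u(y,\cdot)$ belongs to $BV(\mathbb R)$. With $\sigma_y=|Du_y|$, we have [1, Theorem 3.103]
$$\sigma:=|\nu\cdot e|\,\mu=\int_{e^\perp}\sigma_y\,dy .$$

**Lemma 5.1.** *If $(\rho_\epsilon)$ is slowly varying, then*
$$\lim_{\epsilon\to0}\int\big|d_{\mu,\epsilon}(y,t)-(N-1)-d_{\sigma_y,\epsilon}(t)\big|\,d\sigma(y,t)=0 .$$

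*Proof.* Consider the densities
$$a_r(y,t)=\frac{\sigma_y((t-r,t+r))}r,\qquad b_r(x)=\frac{\mu(B_r(x))}{r^N}.$$
We claim that, for every $\Lambda>1$,
$$\limsup_{r\to0}\sigma\big(\{|\log(a_r/b_r)|>2\log\Lambda\}\big)\le C\Lambda^{-1/N}\|\mu\| .\tag{5.1}$$
Partition $\mathbb R^N$ into cubes $Q=Q'\times I$ of side $r/(2\sqrt N)$. Let $Q^*$ be the concentric open cube of side $4r$, and let $I^*$ be its projection on the $t$-axis. The cubes $Q^*$ have bounded overlap. On $Q$,
$$\frac{\sigma_y(I)}r\le a_r\le\frac{\sigma_y(I^*)}r,\qquad\frac{\mu(Q)}{r^N}\le b_r\le\frac{\mu(Q^*)}{r^N}.$$
It follows that $\int_Q(b_r/a_r)\,d\sigma\le\mu(Q^*)$. Hence $\sigma(\{b_r>\Lambda^2a_r\})\le C\|\mu\|/\Lambda^2$.

For the opposite inequality, discard the cubes with $\mu(Q)\le\mu(Q^*)/\Lambda$. Their total mass is at most $C\|\mu\|/\Lambda$. In each remaining cube, the set $\{a_r>\Lambda^2b_r\}$ is contained in $Y_Q\times I$, where
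$$Y_Q=\{y\in Q':\sigma_y(I^*)>\Lambda r^{1-N}\mu(Q^*)\}.$$
Chebyshev's inequality gives $\mathcal H^{N-1}(Y_Q)\le r^{N-1}/\Lambda$. The lower bound on $a_r$ gives $\sigma(Y_Q\times I)\le C\int_{Y_Q\times I}a_r\,dx$.

Let $v_r=(u(\cdot+re)-u(\cdot-re))/r$. We have $|v_r|\le a_r$ almost everywhere, and $\|a_r\|_1=2\|\sigma\|$. Since $v_r\to2e\cdot Du$ in the sense of distributions, lower semicontinuity implies that $\|a_r-|v_r|\|_1\to0$. By Hölder's inequality and the Sobolev–Poincaré inequality on $Q^*$,
$$\int_{Y_Q\times I}|v_r|\le\Big(\frac{r^N}\Lambda\Big)^{1/N}\,\frac2r\,\inf_{c\in\mathbb R}\|u-c\|_{L^{N/(N-1)}(Q^*)}\le C\Lambda^{-1/N}\mu(Q^*).$$
Summing over $Q$ proves (5.1).

With the notation (2.4), let
$$X_k(y,t)=\vartheta_\mu((y,t);r_k,r_{k-1})-(N-1)-\vartheta_{\sigma_y}(t;r_k,r_{k-1}).$$
Then
$$X_k=\frac1{\log M}\Big(\log\frac{a_{r_k}}{b_{r_k}}-\log\frac{a_{r_{k-1}}}{b_{r_{k-1}}}\Big).$$
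Lemma 2.2(ii), applied to $\mu$ and to each $\sigma_y$, shows that $\int X_k^2\,d\sigma\le C\|\mu\|$. By (5.1) and the Cauchy–Schwarz inequality,
$$\limsup_{k\to\infty}\int|X_k|\,d\sigma\le C\Big(\frac{\log\Lambda}{\log M}+\Lambda^{-1/(2N)}\Big)\|\mu\| .$$
Each $w_k$ tends to zero with $\epsilon$. By Lemma 2.3, applied to $\mu$ and to each $\sigma_y$, the upper limit of the integral in the statement is at most
$$C\Big(\frac{1+\log\Lambda}{\log M}+\Lambda^{-1/(2N)}\Big)\|\mu\|.$$
We let $M\to\infty$ and then $\Lambda\to\infty$. ∎

*Proof of Theorem 1.2.* We first take $\Omega=\mathbb R^N$. The case $N=1$ is Proposition 4.1, so let $N\ge2$. We may assume that $0\le\varphi\le1$. For a unit vector $e$, define
$$L^e_\epsilon u(x)=\int_0^1\frac{2u(x)-u(x+re)-u(x-re)}{2r}\,p_\epsilon(r)\,dr .$$
On almost every line parallel to $e$, this is the one-dimensional operator $T_\epsilon$ applied to $Du_y$. The error in Proposition 4.1 on such a line is bounded by $C\|\sigma_y\|$, so we may integrate in $y$ by dominated convergence. Using Lemma 5.1, we get
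$$\int|L^e_\epsilon u|\,\varphi=\int(N-d_\epsilon)\,|\nu\cdot e|\,\varphi\,d\mu+o(1).\tag{5.2}$$

We compare $L_\epsilon u$ with $L^e_\epsilon u$ by means of
$$\widetilde L_\epsilon u(x)=\int\frac{u(x)-u(x+(h\cdot e)e)}{|h|}\,\rho_\epsilon(h)\,dh .$$
In polar coordinates, $\widetilde L_\epsilon u$ is the mean over $\xi\in\mathbb S^{N-1}$ of
$$a\int_0^\infty\frac{2u(x)-u(x+re)-u(x-re)}{2r}\,\frac{p_\epsilon(r/a)}a\,dr,\qquad a=|\xi\cdot e| .$$
The second difference quotient has norm at most $\|\mu\|$ in $L^1$. So (2.1) and dominated convergence give $\|\widetilde L_\epsilon u-K_{1,N}L^e_\epsilon u\|_1\to0$. Next, the vector $b=h-(h\cdot e)e$ satisfies $|b\cdot\nu|\le|h|\,|\nu-e|$. Applying (2.2) with this $b$ to $L_\epsilon u-\widetilde L_\epsilon u$, we conclude that
$$\limsup_{\epsilon\to0}\int|L_\epsilon u-K_{1,N}L^e_\epsilon u|\,\varphi\le\int|\nu-e|\,\varphi\,d\mu .\tag{5.3}$$

Given $\gamma>0$, choose a finite continuous partition of unity $(\psi_i)$ and unit vectors $e_i$ such that
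$$\sum_i\int\psi_i\,|\nu-e_i|\,d\mu\le\gamma.$$
This is possible because, by inner regularity, $\mu$ is carried up to a small error by finitely many disjoint compact sets on each of which $\nu$ has small oscillation. We apply (5.2) and (5.3) to $e_i$ and $\varphi\psi_i$, and sum over $i$. The function $\sum_i\psi_i(1-|\nu\cdot e_i|)$ takes values in $[0,1]$ and has integral at most $\gamma$. By Lemma 2.2(ii),
$$\limsup_{\epsilon\to0}\Big|\int|L_\epsilon u|\,\varphi-K_{1,N}\int(N-d_\epsilon)\,\varphi\,d\mu\Big|\le\gamma+C(\gamma\|\mu\|)^{1/2}.$$
This proves the theorem in $\mathbb R^N$.

If $\Omega$ is bounded, take $\bar u$ and $\zeta$ as in the proof of Lemma 2.1. The result for $\bar u$, together with Lemma 2.2(iii), gives the result for $u$ with test function $\zeta\varphi$. By (2.3) and Lemma 2.2(ii), the terms involving $(1-\zeta)\varphi$ become negligible as $\zeta$ increases to $1$. ∎

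*Proof of Theorem 1.1.* Let $\epsilon=1-\alpha$ and $\rho_\epsilon(h)=\epsilon|h|^{\epsilon-N}/\mathcal H^{N-1}(\mathbb S^{N-1})$. This family is slowly varying, with $p_\epsilon(r)=\epsilon r^{\epsilon-1}$ on $(0,1)$. For this kernel, before truncation,
$$(1-\alpha)(-\Delta)^{\alpha/2}u=c_\alpha\,\mathcal H^{N-1}(\mathbb S^{N-1})\,L_\epsilon u,$$
where $c_\alpha\to\pi^{-(N+1)/2}\,\Gamma(\frac{N+1}2)$ as $\alpha\to1$. Hence $c_\alpha\mathcal H^{N-1}(\mathbb S^{N-1})K_{1,N}\to2/\pi$.

At $|\nabla u|\mathcal L^N$-almost every point, $r^{-N}|Du|(B_r(x))$ has a positive finite limit as $r\to0$. By rectifiability of the jump set, the same is true of $r^{1-N}|Du|(B_r(x))$ at $|D^ju|$-almost every point. By Lemma 2.2(ii), $d_\epsilon$ thus converges in $L^1$ to $N$ and to $N-1$ with respect to these two measures. With $\tau=|D^cu|$, Theorem 1.2 and Lemma 2.2(iii) give
$$(1-\alpha)\|(-\Delta)^{\alpha/2}u\|_1=\frac2\pi\Big(\|D^ju\|+N\|\tau\|-\int d_{\tau,\epsilon}\,d\tau\Big)+o(1).$$

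Consider
$$A(s)=\int\log\frac{\tau(B_1(x))}{\tau(B_{e^{-s}}(x))}\,d\tau(x).$$
This function is non-decreasing, vanishes at $0$, and is $O(1+|s|)$ by Lemma 2.2(ii). We have
$$\int d_{\tau,\epsilon}\,d\tau=\frac\epsilon{\log2}\int_0^\infty\big(A(s)-A(s-\log2)\big)e^{-\epsilon s}\,ds=\epsilon^2\int_0^\infty A(s)\,e^{-\epsilon s}\,ds+O(\epsilon).\tag{5.4}$$
Since $A$ is non-decreasing, Karamata's Tauberian theorem [3, Theorem 1.7.1] applies. It states that the last expression tends to $c\ge0$ as $\epsilon\to0$ if and only if $A(s)/s\to c$ as $s\to\infty$. The latter condition means that $\dim_e\tau=c/\|\tau\|$. This proves the equivalence and the formula.

Finally, by Lemma 2.1 the limit lies between $0$ and $\frac2\pi\|D^su\|$. The upper bound gives $d\ge N-1$. The inequality $d\le N$ follows from Lemma 2.2(i) and Jensen's inequality, which give $A(s)\le(Ns+C)\|\tau\|$ for $s\ge0$. ∎

*Proof of Corollary 1.3.* By Lemma 2.2(ii) and Fatou's lemma, $d(x)$ is finite $|Du|$-almost everywhere. The computation (5.4), made at a fixed point $x$, shows that $d_\epsilon(x)\to d(x)$. By Lemma 2.2(ii) the convergence holds in $L^1(|Du|)$, and we apply Theorem 1.2. ∎

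## 6. Proof of Theorem 1.4

In this section we write $\lambda=D^su=\nu\mu$, with $\mu=|D^su|$. By Lemma 2.1, identity (1.2) is equivalent to
$$\|T_\epsilon\lambda\|_1\to K_{1,N}\|\mu\|,\tag{6.1}$$
and the inequality $\|T_\epsilon\lambda\|_1\le K_{1,N}\|\mu\|$ always holds. By the Besicovitch differentiation theorem and the existence of densities at jump points, condition (3) is equivalent to
$$\frac{\mu(B_{2r}(x))}{\mu(B_r(x))}\to2^{N-1}\quad\text{in $\mu$-measure as }r\to0 .\tag{6.2}$$

We begin with a form of the well-known one-dimensionality of blow-ups of $BV$ functions; compare [1, Theorem 3.95].

**Lemma 6.1.** *The following holds for $\mu$-almost every $x$. Let $r_n\to0$ be such that*
$$\sup_n\frac{\mu(B_{2^{j+1}r_n}(x))}{\mu(B_{2^jr_n}(x))}<\infty\quad\text{for every }j\in\mathbb Z .\tag{6.3}$$
*Set $\mu_n(E)=\mu(x+r_nE)/\mu(B_{r_n}(x))$, $\nu_n(z)=\nu(x+r_nz)$ and $e=\nu(x)$. Then a subsequence of $(\mu_n)$ converges locally weakly to a measure $\tau=\mathcal H^{N-1}\otimes\sigma$ on $e^\perp\times\mathbb R$, with $0\in\operatorname{supp}\sigma$. Along this subsequence, for every compactly supported $\kappa\in L^1(\mathbb R^N;\mathbb R^N)$,*
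$$\kappa*(\nu_n\mu_n)\to(\kappa\cdot e)*\tau,\qquad\int|\kappa(\cdot-z)\cdot\nu_n(z)|\,d\mu_n(z)\to|\kappa\cdot e|*\tau\qquad\text{in }L^1_{\rm loc}.$$

*Proof.* Let $x\in\Omega$ be a Lebesgue point of $\nu$ with respect to $\mu$ at which $\int_{B_r(x)}|\nabla u|=o(\mu(B_r(x)))$. By (6.3), the measures $\mu_n$ are locally bounded, any limit $\tau$ has $0$ in its support, and $\int_{B_R}|\nu_n-e|\,d\mu_n\to0$ for every $R$.

The corresponding rescalings of $Du$ converge to $e\tau$, which is therefore curl-free. Hence $\tau$ is invariant under translations orthogonal to $e$. The last assertion follows from weak convergence when $\kappa$ is continuous, and by density in general. ∎

**Lemma 6.2.** *Assume (6.2), and let $M\ge1$. Then*
$$\lim_{r\to0}\ \inf_P\Big\|\int(k_s*\lambda)\,dP(s)\Big\|_1=K_{1,N}\|\mu\|,$$
*where the infimum is taken over all probability measures $P$ on $[r/M,r]$.*

*Proof.* Let $\theta_r=\operatorname{sgn}(k_r*\lambda)$. For $r/M\le s\le r$, we have $|k_{s/r}|\le M|k_1|$ and
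$$\int\theta_r\,(k_s*\lambda)=\iint\theta_r(x+rz)\,k_{s/r}(z)\cdot\nu(x)\,dz\,d\mu(x).$$
If $\theta_r(x+rz)$ is replaced by $\operatorname{sgn}(z\cdot\nu(x))$, the right-hand side equals $K_{1,N}\|\mu\|$. It thus suffices to prove that
$$\iint\big|\theta_r(x+rz)-\operatorname{sgn}(z\cdot\nu(x))\big|\,|k_1(z)|\,dz\,d\mu(x)\to0 .\tag{6.4}$$

Every sequence of radii tending to zero has a subsequence $(r_n)$ along which, for $\mu$-almost every $x$, all the ratios in (6.3) tend to $2^{N-1}$. Fix such an $x$ at which Lemma 6.1 applies, and let $\tau$ be any limit of $(\mu_n)$. Then $\tau(B_{2^j})\le2^{j(N-1)}\le\tau(\overline B_{2^j})$ for all $j\in\mathbb Z$. Denote by $\omega_{N-1}$ the volume of the unit ball of $\mathbb R^{N-1}$. The function
$$s^{1-N}\tau(B_s)=\omega_{N-1}\int_{(-s,s)}\Big(1-\frac{t^2}{s^2}\Big)^{\frac{N-1}2}d\sigma(t)$$
is non-decreasing in $s$, so it is identically $1$. This forces $\sigma=\delta_0/\omega_{N-1}$. In particular, the limit $\tau$ is unique.

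For $0<|z\cdot e|<1$, the value $(k_1\cdot e)*\tau(z)$ is non-zero and has the sign of $z\cdot e$. Since $\theta_{r_n}(x+r_nz)$ is the sign of $k_1*(\nu_n\mu_n)(z)$, it converges in measure on $B_1$ to $\operatorname{sgn}(z\cdot e)$. Now (6.4) follows by dominated convergence. ∎

*Proof of Theorem 1.4.* The implication (1) ⇒ (2) is trivial.

*(2) ⇒ (3).* For this family, $T_\epsilon\lambda=\kappa_\epsilon*\lambda$ with $\kappa_\epsilon=\epsilon^{-N}\kappa(\cdot/\epsilon)$. Here $\kappa(z)$ is a positive multiple of $z$ for $0<|z|<1$, and vanishes for $|z|>1$. By (6.1), the non-negative functions
$$F_\epsilon(z)=\int|\kappa_\epsilon(z-x)\cdot\nu(x)|\,d\mu(x)-|\kappa_\epsilon*\lambda(z)|$$
tend to zero in $L^1$.

Suppose that (6.2) fails. Then there are $\gamma>0$, radii $r_n\to0$ and sets $A_n$ with $\mu(A_n)\ge3\gamma$ on which
$$\Big|\frac{\mu(B_{r_n}(x))}{\mu(B_{r_n/2}(x))}-2^{N-1}\Big|\ge\gamma .\tag{6.5}$$
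By Lemma 2.2(i) and Chebyshev's inequality, for large $n$ we can shrink $A_n$, keeping $\mu(A_n)\ge\gamma$, so that two further properties hold on $A_n$. First, for every $j\in\mathbb Z$, the $j$-th ratio in (6.3) is bounded by a constant depending on $j$ but not on $n$. Second,
$$\int_{B_{r_n}(x)}F_{r_n}\le\|F_{r_n}\|_1^{1/2}\,\mu(B_{r_n}(x)).$$
The points lying in infinitely many $A_n$ form a set of measure at least $\gamma$. We apply Lemma 6.1 at one of them, along the corresponding subsequence, and obtain
$$|\kappa\cdot e|*\tau=|(\kappa\cdot e)*\tau|\quad\text{almost everywhere in }B_1 .$$

Suppose that $\operatorname{supp}\sigma$ contained a point $t$ with $0<|t|<2$. For all $z$ near $te/2$, the function $\kappa(z-\cdot)\cdot e$ would then take both signs on sets of positive $\tau$-measure, contradicting this identity. So the restriction of $\sigma$ to $(-2,2)$ is a positive multiple of $\delta_0$. It follows that $\mu_n(B_1)/\mu_n(B_{1/2})\to2^{N-1}$, which contradicts (6.5).

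*(3) ⇒ (1).* Let $\Lambda$ be a large power of $2$, and let $M=\Lambda^\Lambda$. For $b\in\{1,\Lambda,\dots,\Lambda^{\Lambda-1}\}$, we now put $r_k=bM^{-k}$ and
$$s_k=r_{k-1}/\Lambda,\qquad W_k=(\Lambda r_k,s_k],\qquad w_k=\int_{W_k}p_\epsilon\qquad(k\ge1).$$
Each point of $(0,1)$ lies outside $\bigcup_kW_k$ for at most two values of $b$. We can therefore choose $b$, depending on $\epsilon$, such that $\sum_kw_k\ge1-2/\Lambda$. Indices with $w_k=0$ play no role below. For the others, let
$$\kappa_k=\frac1{w_k}\int_{W_k}k_s\,p_\epsilon(s)\,ds .$$
This kernel vanishes outside $B_{s_k}$, and $\|\kappa_k\|_1\le1$. We have
$$\Big\|T_\epsilon\lambda-\sum_kw_k\,\kappa_k*\lambda\Big\|_1\le\frac2\Lambda\|\mu\| .\tag{6.6}$$
There are finitely many choices of $b$, and each $w_k$ tends to zero with $\epsilon$. So Lemma 6.2 gives
$$\liminf_{\epsilon\to0}\sum_kw_k\|\kappa_k*\lambda\|_1\ge\Big(1-\frac2\Lambda\Big)K_{1,N}\|\mu\| .\tag{6.7}$$

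For $a\in[0,r_0)^N$, let $\mathcal D_k$ consist of the cubes $a+r_k(j+[0,1)^N)$, $j\in\mathbb Z^N$. Let $E_k$ be the set of points $x$ such that $B_{s_k}(x)$ lies in a single cube of $\mathcal D_{k-1}$ and
$$0<\mu(B_{\sqrt N\,r_{k-1}}(x))\le\Lambda^{N-1/2}\,\mu(B_{s_k}(x)).$$
If $\Lambda$ is large enough in terms of $N$, then by (6.2) the second condition fails on a set whose $\mu$-measure tends to zero as $k\to\infty$. For each $x$, the first condition fails for a proportion at most $2N/\Lambda$ of the translations $a$. We may thus choose $a$, depending on $\epsilon$, such that
$$\sum_kw_k\,\mu(\mathbb R^N\setminus E_k)\le\frac{2N}\Lambda\|\mu\|+o(1).\tag{6.8}$$

Let $G_k$ be the union of the cubes of $\mathcal D_k$ that meet $\bigcup_{x\in E_k}B_{s_k}(x)$. Let $g_k=\mathbb E_k\big(\kappa_k*(\chi_{E_k}\lambda)\big)$, where $\mathbb E_k$ denotes averaging over the cubes of $\mathcal D_k$. Then $g_k$ vanishes outside $G_k$, and for every $Q\in\mathcal D_{k-1}$,
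$$\int_Q|g_k|\le\mu(E_k\cap Q)\le\mu(G_k\cap Q).$$
Take a maximal family of disjoint balls of radius $s_k$ centred in $E_k\cap Q$. Each of them lies in $Q$ and has positive mass at least $\Lambda^{1/2-N}\mu(Q)$, so there are at most $\Lambda^{N-1/2}$ of them. The concentric balls of radius $(3+\sqrt N)s_k$ cover $G_k\cap Q$. Hence $|G_k\cap Q|\le C\Lambda^{-1/2}|Q|$, and Lemma 3.1 yields
$$\Big\|\sum_kw_kg_k\Big\|_1\ge\sum_kw_k\|g_k\|_1-C\Lambda^{-1/4}\|\mu\| .\tag{6.9}$$

Finally, all the radii in $W_k$ exceed $\Lambda r_k$. Therefore
$$\|g_k-\kappa_k*\lambda\|_1\le\mu(\mathbb R^N\setminus E_k)+C\|\mu\|\sup_{|h|\le\sqrt N/\Lambda}\|k_1(\cdot+h)-k_1\|_1 .$$
We combine this with (6.6)–(6.9), let $\epsilon\to0$, and then let $\Lambda\to\infty$. This gives $\liminf_{\epsilon\to0}\|T_\epsilon\lambda\|_1\ge K_{1,N}\|\mu\|$, which proves (6.1). ∎

## 7. Computations involving Cantor-type functions

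Let $v$ be a continuous non-decreasing function on $\mathbb R$ whose derivative $\sigma$ is a singular measure. For a non-negative $\zeta\in C_c^\infty(\mathbb R^N)$, the function $u(x)=\zeta(x)v(x_N)$ satisfies
$$D^ju=0,\qquad|D^cu|=\zeta\,\mathcal L^{N-1}\otimes\sigma .$$
We choose $\zeta$ so that $D^cu\ne0$, and consider three choices of $\sigma$. Below, $\beta_1,\beta_2,\dots$ are independent and uniformly distributed in $\{0,1\}$.

**Example 7.1** (all values in Theorem 1.1 occur). Let $A\subset\{1,2,\dots\}$ be infinite with infinite complement. Let $\sigma$ be the law of $\sum_{j\in A}\beta_j2^{-j}$, which is singular and has no atoms. If $A(n)$ is the number of elements of $A$ not exceeding $n$, then for $\sigma$-almost every $t$,
$$2^{-A(n)}\le\sigma(B_{2^{-n}}(t))\le3\cdot2^{-A(n)} .$$
Hence $\vartheta_{|D^cu|}(\cdot;2^{-n},1)-(N-1)-A(n)/n$ tends to zero $|D^cu|$-almost everywhere, and in $L^1(|D^cu|)$ by Lemma 2.2(ii). So $\dim_e|D^cu|$ exists if and only if $A(n)/n$ has a limit $\theta$, and it then equals $N-1+\theta$. Every $\theta\in[0,1]$ is possible, and so is the absence of a limit.

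For the standard Cantor measure, $\sigma(B_r(t))$ is comparable to $r^{\log2/\log3}$ at all points of its support, for $r\le1$. This gives the value stated in the introduction.

**Example 7.2** (identity (1.2) beyond $SBV$). Set $n_1=1$ and $n_{j+1}=2n_j+\beta_j$. Let $\sigma$ be the law of
$$X=\sum_{j\ge1}\beta_j\,4^{-n_j}.$$
If two sequences first differ at the index $j$, the corresponding values of $X$ are at a distance between $\frac234^{-n_j}$ and $\frac434^{-n_j}$. Thus $\sigma$ has no atoms. Its support is covered by $2^{j-1}$ intervals of length at most $2\cdot4^{-2^{j-1}}$, so $\sigma$ is singular.

A given integer $n$ occurs among the $n_j$ with probability at most $2/n$. Fix $0<\gamma<1$. The equality $\sigma(B_{2r}(X))=\sigma(B_{\gamma r}(X))$ can fail only if some $n_j$ takes one of a bounded number of values, all of which tend to infinity as $r\to0$. It therefore holds with probability tending to $1$. Since $\gamma$ is arbitrary and $\zeta$ is continuous, (6.2) follows. By Theorem 1.4, identity (1.2) holds for every admissible family, although the singular part of $Du$ is purely of Cantor type.

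**Example 7.3** (identity (1.2) fails for every kernel). Piranian [14] and Kahane [10] constructed non-constant functions $v$ as above such that
$$v(t+r)+v(t-r)-2v(t)=o(r)$$
uniformly in $t$. Then $u(x+h)+u(x-h)-2u(x)=o(|h|)$ uniformly in $x$. Since $u$ has compact support and $\rho_\epsilon$ is even, $\|L_\epsilon u\|_1\to0$ for every admissible family, while $D^su\ne0$. Hence there is no admissible family for which (1.2) holds throughout $BV(\mathbb R^N)$.

## References

[1] L. Ambrosio, N. Fusco and D. Pallara, *Functions of bounded variation and free discontinuity problems*, Oxford University Press, 2000.

[2] A. Arroyo-Rabasa, P. Bonicatto and G. Del Nin, *Local Poincaré constants and mean oscillation functionals for BV functions*, arXiv:2402.10794.

[3] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular variation*, Cambridge University Press, 1987.

[4] J. Bourgain, H. Brezis and P. Mironescu, *Another look at Sobolev spaces*, in: Optimal control and partial differential equations, IOS Press, 2001, 439–455.

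[5] J. Dávila, *On an open question about functions of bounded variation*, Calc. Var. Partial Differential Equations 15 (2002), 519–527.

[6] G. De Philippis, N. Fusco and A. Pratelli, *On the approximation of SBV functions*, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 28 (2017), 369–413.

[7] A.-H. Fan, K.-S. Lau and H. Rao, *Relationships between different dimensions of a measure*, Monatsh. Math. 135 (2002), 191–201.

[8] N. Fusco, G. Moscariello and C. Sbordone, *A formula for the total variation of SBV functions*, J. Funct. Anal. 270 (2016), 419–446.

[9] M. Hochman and P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012), 1001–1059.

[10] J.-P. Kahane, *Trois notes sur les ensembles parfaits linéaires*, Enseign. Math. 15 (1969), 185–192.

[11] P. Lahti, *A sharp lower bound for a class of non-local approximations of the total variation*, arXiv:2310.03550.

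[12] N. Picenni, *New estimates for a class of non-local approximations of the total variation*, J. Funct. Anal. 287 (2024), 110419.

[13] S. K. Pichorides, *On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov*, Studia Math. 44 (1972), 165–179.

[14] G. Piranian, *Two monotonic, singular, uniformly almost smooth functions*, Duke Math. J. 33 (1966), 255–262.

[15] A. C. Ponce and D. Spector, *On formulae decoupling the total variation of BV functions*, Nonlinear Anal. 154 (2017), 241–257.

[16] A. Zygmund, *Trigonometric series*, Vol. I, 2nd ed., Cambridge University Press, 1959.
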